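\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{A Short Proof of the 7/3-Approximation\\
for Feedback Vertex Sets in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mnich, Vassilevska Williams and V\'egh proved that the minimum-weight
feedback vertex set problem in tournaments has a deterministic
polynomial-time $7/3$-approximation. We give a short proof that relies on no
earlier result. Once a certain seven-vertex pattern has been removed, the
common out-neighbourhood of any transitive set is already that of at most
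three vertices. As a consequence, the obvious exact recursion has only
$O(n^3)$ subproblems. The same argument gives ratio $2+1/k$ in time
$O(n^{k+2})$ for every fixed $k$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{feedback vertex set (FVS)} of a digraph is a set of vertices that
meets every directed cycle. Finding a smallest one is a classical
$\mathsf{NP}$-hard problem~\cite{Karp}. It stays hard in \emph{tournaments},
the digraphs with exactly one arc between any two distinct vertices:
Speckenmeyer~\cite{Speckenmeyer} reduced {\sc Vertex Cover} to this case, and
his reduction rules out every constant ratio below $2$ under the Unique Games
Conjecture~\cite{KhotRegev}.

As for algorithms, deleting directed triangles gives ratio $3$. Cai, Deng and
Zang~\cite{CDZ} obtained $5/2$ for arbitrary non-negative vertex weights, and
Mnich, Vassilevska Williams and V\'egh improved this as follows.

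\begin{theorem}[\cite{MVV}]
\label{thm:main}
Given a tournament with non-negative rational vertex weights, one can find in
deterministic polynomial time a FVS whose weight is at most $7/3$ times the
minimum.
\end{theorem}

Better ratios are now known; see Sect.~\ref{sec:related}. The purpose of this
paper is a short and self-contained proof of Theorem~\ref{thm:main}. In
Sect.~\ref{sec:epsilon} we observe that the proof works for every ratio
$2+1/k$.

\paragraph{Overview.}
We first recall the original proof~\cite{MVV}. Let ${\cal T}_7$ be the family
of seven-vertex tournaments in which every FVS has at least three vertices.
The first stage destroys all subtournaments in ${\cal T}_7$ by iterative
rounding of a linear program. The second stage approximates the remaining
instance by cutting it into layers and applying the exact algorithm
of~\cite{CDZ} inside them.

The simplest later proof known to us is that of Li and Wu~\cite{LiWu}. They
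use the local ratio technique in the first stage and solve the remaining
instance exactly by dynamic programming. For this they order the vertices by
the arcs that lie in no directed triangle, split the resulting poset into
chains by Dilworth's theorem, and record one position on each chain. That this
is a poset, and that few chains suffice, rests on two structural results of
Ghorbani and Mnich~\cite{GM}, which they quote.

\medskip
We also use local ratio followed by an exact dynamic program, but need none of
this structure. To find a heaviest transitive set, we try each vertex as its
first element and recurse on the out-neighbours of that vertex. Every
subproblem is then the common out-neighbourhood of a transitive set $P$.
Discard vertices of $P$ as long as the subproblem does not change. If four or
more remain, then the last of them, three others, and one witness for the
necessity of each of these three form a member of ${\cal T}_7$. Hence, after
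the first stage, every subproblem is described by at most three vertices.

\subsection{Related work}
\label{sec:related}

Aprile, Drescher, Fiorini and Huynh~\cite{ADFH} simplified the proof
of~\cite{MVV} with one round of the Sherali--Adams hierarchy, keeping a
layering procedure and the algorithm of~\cite{CDZ}. Both papers also bound the
solution in terms of a linear program, a refinement of Theorem~\ref{thm:main}
that we do not address. Lokshtanov et al.~\cite{LMMPPS} reached ratio $2$ in
randomized polynomial time, and in deterministic quasi-polynomial time. In
deterministic polynomial time, Ghorbani and Mnich~\cite{GM} obtained $9/4$,
and Li and Wu~\cite{LiWu} obtained $2+1/k$ for fixed $k$. Modak and
Saurabh~\cite{MS} recently obtained ratio $2$ by a considerably longer
argument, based on degree orderings and Haussler's packing lemma. They also
report an independent $(2+\varepsilon)$-approximation by Ghorbani and Mnich,
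which we have not seen.

Several of our ingredients are borrowed. The first stage is the local ratio
technique of Bar-Yehuda and Even~\cite{BYE}, used for tournaments since
\cite{CDZ}. The pattern $S_7$ below is from~\cite{MVV}, and so is the idea of
extracting it from a minimal dominating set, applied there to breadth-first
layers. That ${\cal T}_7$-free tournaments can be solved exactly was shown
in~\cite{LiWu}. In undirected graphs, it is a familiar principle that
excluding a large induced matching leaves few distinct neighbourhoods of
sets~\cite{BV} and few maximal independent sets~\cite{Alekseev}. What we add
is to apply the minimality argument to transitive sets, where it bounds the
number of subproblems of the plain recursion.

\section{Description of the Algorithm}
\label{sec:algorithm}

Let $T=(V,A)$ be a tournament on $n$ vertices with weights
$w:V\to\mathbb Q_{\ge0}$. We write $u\to v$ for $(u,v)\in A$, and
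$w(X)=\sum_{v\in X}w(v)$. A vertex set is \emph{transitive} if it can be
ordered so that all arcs inside it point forward, or equivalently, if it
contains no directed cycle. Thus the FVS's are the complements of the
transitive sets.

A \emph{copy of $S_7$} is a set of seven vertices that can be labelled
$z,u_1,u_2,u_3,v_1,v_2,v_3$ so that
\begin{equation}
\label{eq:pattern}
  u_i\to z\to v_i\to u_i \quad\text{for all } i,
  \qquad\text{and}\qquad
  u_i\to v_j \quad\text{for all } i\ne j.
\end{equation}
The other arcs are unrestricted. Let ${\cal S}_7(T)$ be the family of copies
of $S_7$ in $T$. We call $T$ \emph{$S_7$-free} if this family is empty.

\begin{proposition}
\label{prop:three}
Every FVS contains at least three vertices of every copy of $S_7$.
\end{proposition}
\begin{proof}
Any five of the seven vertices include either $z$ and a whole pair
$\{u_i,v_i\}$, or two whole pairs $\{u_i,v_i\}$ and $\{u_j,v_j\}$. So they
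contain the cycle $u_i\to z\to v_i\to u_i$ or the cycle
$u_i\to v_j\to u_j\to v_i\to u_i$. A FVS therefore misses at most four of the
seven.
\end{proof}

Algorithm~\ref{alg:main} has two stages. The first (lines 1--5) lowers the
weights until every copy of $S_7$ has a vertex of weight zero, and deletes the
vertices of weight zero.

\begin{algorithm}[htb]
\caption{{\sc Approximate FVS}}
\label{alg:main}
\begin{algorithmic}[1]
\Require A tournament $T=(V,A)$ with weights $w:V\to\mathbb Q_{\ge0}$.
\Ensure A FVS of $T$ of weight at most $7/3$ times the minimum.
\State Set $r:=w$.
\For{each $Q\in{\cal S}_7(T)$, in any order}
  \State Set $y_Q:=\min_{v\in Q}r(v)$, and subtract $y_Q$ from $r(v)$ for
  every $v\in Q$.
\EndFor
\State Set $F:=\{v\in V: r(v)=0\}$ and $T':=T-F$.
\State Find a FVS $F'$ of $T'$ with $r(F')$ minimum, using
Theorem~\ref{thm:exact}.
\State \Return $F\cup F'$.
\end{algorithmic}
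\end{algorithm}

The values $r(v)$ stay non-negative and never increase, and each $Q$ contains
a vertex with $r(v)=0$ once it has been processed. Hence $F$ meets every copy
of $S_7$, and $T'$ is $S_7$-free. The second stage (line 6) is supplied by the
next theorem.

\begin{theorem}
\label{thm:exact}
In an $S_7$-free tournament $T'=(V',A')$ with weights
$r:V'\to\mathbb Q_{\ge0}$, a minimum-weight FVS can be found in polynomial
time.
\end{theorem}

We prove it in Sect.~\ref{sec:sources}, after deducing Theorem~\ref{thm:main}
from it.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

The set $F\cup F'$ is a FVS of $T$, since $T-(F\cup F')=T'-F'$. Let $r$ denote
the weights at the end of the first stage, so that
\begin{equation}
\label{eq:split}
  w(X)=r(X)+\sum_{Q\in{\cal S}_7(T)}y_Q\,|X\cap Q|
  \qquad\text{for every } X\subseteq V.
\end{equation}
Let $F^*$ be a FVS of $T$ with $w(F^*)$ minimum. Since $r(F)=0$ and
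$F^*\setminus F$ is a FVS of $T'$, we have $r(F\cup F')=r(F')\le r(F^*)$. By
\eqref{eq:split} and Proposition~\ref{prop:three},
\[
  w(F\cup F')\;\le\; r(F^*)+7\sum_Q y_Q
  \;\le\;\frac73\Bigl(r(F^*)+3\sum_Q y_Q\Bigr)
  \;\le\;\frac73\,w(F^*).
\]
The first stage examines $O(n^7)$ vertex sets. If we scale $w$ to be integral,
all weights computed are integers between $0$ and $w(V)$. So the running time
is polynomial. \qed

\section{The Algorithm {\sc Sources}}
\label{sec:sources}

In this section we prove Theorem~\ref{thm:exact} by computing a heaviest
transitive subset of $V'$.

\subsection{Common out-neighbourhoods}

For $P\subseteq V'$, let
\[
  C(P):=\{v\in V' : u\to v \text{ for all } u\in P\}.
\]
In particular $C(\emptyset)=V'$, and $C(v):=C(\{v\})$ is the set of
out-neighbours of $v$. We need one structural fact, proved in
Sect.~\ref{sec:structureproof}.

\begin{theorem}
\label{thm:structure}
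If $T'$ is $S_7$-free, then every transitive set $P_0\subseteq V'$ has a
subset $P$ with $|P|\le3$ and $C(P)=C(P_0)$.
\end{theorem}

\subsection{Description of the recursion}

Algorithm~\ref{alg:sources} tries every vertex of $X$ as the source, that is,
the first vertex, of the transitive set. It keeps its answers in a table. We
run it on $X=V'$ and take the complement of the result as $F'$.

\begin{algorithm}[htb]
\caption{{\sc Sources}$(X)$}
\label{alg:sources}
\begin{algorithmic}[1]
\Require A set $X\subseteq V'$.
\Ensure A transitive subset of $X$ of maximum $r$-weight.
\State If $X=\emptyset$, return $\emptyset$. If an answer for $X$ is stored,
return it.
\State For every $v\in X$, set
$Y_v:=\{v\}\cup\textsc{Sources}(X\cap C(v))$.
\State Store a heaviest $Y_v$ as the answer for $X$, and return it.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of correctness}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
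We use induction on $|X|$, noting that $v\notin C(v)$. Let $X\neq\emptyset$.
Each $Y_v$ is a transitive subset of $X$. Conversely, a non-empty transitive
subset of $X$ consists of its first vertex $v$ and a transitive subset of
$X\cap C(v)$, so it weighs at most $r(Y_v)$. As the weights are non-negative,
the output is optimal.

Every argument $X$ that occurs has the form $C(P)$ with $P$ transitive.
Indeed, $V'=C(\emptyset)$; and if $X=C(P)$ and $v\in X$, then $P\cup\{v\}$ is
transitive with last vertex $v$, and $X\cap C(v)=C(P\cup\{v\})$. By
Theorem~\ref{thm:structure}, only $O(n^3)$ distinct arguments occur. Line 2 is
executed at most once for each of them, so there are $O(n^4)$ calls in all.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}
\label{sec:structureproof}

Let $P\subseteq P_0$ be minimal with $C(P)=C(P_0)$, and suppose that
$|P|\ge4$. Let $z$ be the last vertex of the transitive set $P$, and let
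$u_1,u_2,u_3$ be three other vertices of $P$. Then $u_i\to z$ for each $i$.

By minimality, for each $i$ there is a vertex
$v_i\in C(P\setminus\{u_i\})\setminus C(P)$. Thus $z\to v_i$ and $u_j\to v_i$
for $j\ne i$, but $u_i\not\to v_i$. We have $v_i\neq u_i$ because
$u_i\to z\to v_i$, and therefore $v_i\to u_i$. This gives all the arcs
in~\eqref{eq:pattern}. The seven vertices are distinct: each $v_i$ is joined
by an arc to each of $z,u_1,u_2,u_3$, and $v_i\to u_i\to v_j$ for $i\neq j$.
So they form a copy of $S_7$, a contradiction. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Connections to $(2+\varepsilon)$-Approximation}
\label{sec:epsilon}

Li and Wu~\cite{LiWu} obtain ratio $2+1/k$ in time $n^{2^{O(k)}}$. The
argument above gives this ratio with an exponent linear in $k$. We count
arithmetic operations on weights at unit cost.

\begin{theorem}
For every fixed integer $k\ge1$, the minimum-weight FVS problem in tournaments
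has a deterministic $(2+1/k)$-approximation running in time $O(n^{k+2})$.
\end{theorem}
\begin{proof}
Define a copy of $S_{2k+1}$ by \eqref{eq:pattern} with
$i,j\in\{1,\dots,k\}$. Any $k+2$ of its vertices include $z$ and a whole pair,
or two whole pairs. So every FVS contains at least $k$ of its $2k+1$ vertices.
Sects.~\ref{sec:mainproof} and~\ref{sec:sources} now apply with $2k+1$ and $k$
in place of $7$ and $3$, and give the ratio $(2k+1)/k$.

In the second stage there are $O(n^k)$ distinct arguments and $O(n^{k+1})$
calls. If the table is a binary trie on incidence vectors, the work is $O(n)$
per call.

For the first stage, go through the $O(n^{k+1})$ tuples $(z,u_1,\dots,u_k)$ of
distinct vertices with $u_i\to z$ for all $i$. For each tuple, form the
disjoint sets
\[
  B_i:=\{v\in V: z\to v\to u_i \text{ and } u_j\to v \text{ for all } j\ne i\}.
\]
The copies that extend the tuple arise by choosing one $v_i$ from each $B_i$.
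Hence in time $O(n)$ we can find such a copy on which $r$ is positive, or
conclude that there is none. While there is one, apply line 3 of
Algorithm~\ref{alg:main} to it. Each application lowers a new weight to zero,
so there are at most $n$ applications in the whole run, and the stage takes
time $O(n^{k+2})$. At its end every copy contains a vertex with $r(v)=0$, and
\eqref{eq:split} holds with $y_Q=0$ for the copies never chosen.
\end{proof}

In particular, the ratio $7/3$ of Theorem~\ref{thm:main} is attained in time
$O(n^5)$.

\end{document}
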